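# Unique factorization for the graphs of a Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 1PI graphs of a Green function form a polynomial ring, under a product compatible with the coproduct. A rescaling of this product turns the solution of the Dyson–Schwinger equation into an Euler product over primitive graphs. This holds to all loop orders for the propagators and vertices of $\phi^3_6$ and $\phi^4_4$, and for the fermion amplitudes of gauge theories. Leading logarithms of vertex graphs are multiplicative. For the photon and the gluon no compatible product exists until the graphs without insertion places are removed.

## 1 The Lie algebra of graphs and its modules

Feynman graphs can be inserted into each other, and this operation gives the Lie and Hopf algebras which govern renormalization [1]. Kreimer proposed in [2,3] that 1PI graphs also carry a commutative associative product $\vee$, for which the solution of a Dyson–Schwinger equation is an Euler product over primitive graphs. The proof was deferred in [2]. It was argued there that in scalar theories the product of two graphs never vanishes, and it was asked whether the Feynman rules respect the factorization. Related products are known for graphs with fixed insertion places [4], for rooted trees [5,6] and for words [7,8]. We know of no proof of the Euler product for the graphs of a renormalizable theory, and of no result on unique factorization in their ring.

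We construct such a ring for each Green function, prove the Euler product in it, and strengthen integrality to unique factorization. The product $\vee$ is a rescaling of a second product $\sqcup$, which makes the 1PI graphs themselves a quotient of the Hopf algebra. This lets us settle the question about Feynman rules for leading logarithms, and decide for which amplitudes such a product exists. Unlike [2], we do not multiply graphs of different amplitudes. Proposition 6 shows that this cannot be done compatibly with the coproduct. The present section fixes the combinatorics, and the results follow in the next.

### 1.1 Insertion

We work over $\mathbb Q$, in a theory with finitely many types of edges and of three- and four-valent vertices. Propagators do not mix: the legs of a two-point graph are the two halves of one edge type. Graphs are 1PI, have at least one loop, have unnumbered legs, and are taken up to isomorphism. The loop number is $|\Gamma|$.

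We fix an amplitude $r$, which is

- (a) an edge type, or
- (b) a trivalent vertex type, or
- (c) the vertex of $\phi^4_4$.

An $r$-graph is a graph with the legs of $r$. In cases (b) and (c) we regard it as a *skeleton*, a graph without self-energy subgraphs, in which each edge is *coloured* by the chain of self-energies it carries. The chain may be empty.

The *places* of an $r$-graph are its internal edges of type $r$ in case (a), and the vertices of type $r$ of its skeleton otherwise. Their number is $p(\Gamma)$. Let $\Gamma*\Gamma'$ be the sum over the places of $\Gamma$ of the insertion of $\Gamma'$, averaged over the ways of attaching its legs. This is a pre-Lie product [1] on the span $\mathcal L$ of $r$-graphs. A graph is *primitive* if it does not arise from such an insertion. Thus we describe the Dyson–Schwinger equation for $r$, with the other Green functions regarded as given.

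Let $x$ be the bare edge or vertex $r$, and put
$$M=\mathbb Qx\oplus\mathcal L,\qquad x*\Gamma=\Gamma .$$
By the pre-Lie identity, $M$ is a right module over the enveloping algebra $\mathcal U(\mathcal L)$. Iterated products $k_1*k_2*\cdots*k_n$ are bracketed from the left.

### 1.2 Compatible products

Put $\mathrm{Sym}(\Gamma)=|\mathrm{Aut}\,\Gamma|/|\mathrm{Aut}\,r|$. Give $M$ the scalar product for which $x$ and the graphs are orthogonal, $\langle x,x\rangle=1$ and $\langle\Gamma,\Gamma\rangle=\mathrm{Sym}(\Gamma)$.

The Hopf algebra $\mathcal H$ is the graded dual of $\mathcal U(\mathcal L)$. In it a graph $\Gamma$ is the linear form $u\mapsto\langle x\cdot u,\Gamma\rangle$. The algebra $\mathcal H$ is polynomial in these forms, and its coproduct is the usual sum over subgraphs, with the cograph written on the left [1,9]. The subspace
$$\mathcal A=\mathbb Q1\oplus\mathrm{span}\{r\text{-graphs}\}\subset\mathcal H$$
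is dual to $M$.

The same construction applies to the pre-Lie algebra $\mathcal G$ of all self-energy and vertex graphs, with all insertions allowed. It gives the full renormalization Hopf algebra $\mathcal H_{\rm full}$.

Consider a commutative associative product $\circ$ on $\mathcal A$, with unit $1$ and graded by the loop number. We call it *compatible* if

- the elements $\Gamma\Gamma'-\Gamma\circ\Gamma'$ generate a Hopf ideal $I$ of $\mathcal H$, and
- no primitive graph occurs in any $\Gamma\circ\Gamma'$.

Then $\mathcal H/I\cong(\mathcal A,\circ)$. Dually, $I^\perp$ is a Hopf subalgebra of $\mathcal U(\mathcal L)$ which contains the primitive graphs and is mapped bijectively onto $M$ by $u\mapsto x\cdot u$.

### 1.3 Cuts and primitive factors

Let $\tilde{\mathcal L}$ be the span of the $r$-graphs whose legs are numbered by the half-edges of $r$, and let $\tilde M=\mathbb Qx\oplus\tilde{\mathcal L}$. Both are $\mathcal L$-modules under insertion. Averaging over numberings embeds $\mathcal L$ in $\tilde{\mathcal L}$, and forgetting the numbering is a module map $\tilde M\to M$.

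A four-point graph is *reducible* in a channel such as $12|34$ if cutting two edges separates the two pairs of legs. Three modules describe what can be put into a place:

- for a vertex, $\tilde M$;
- for an edge, the span $C$ of chains of $j\ge0$ numbered graphs, on which $\mathcal L$ acts by insertion into the graphs and into the $j+1$ edges of the chain;
- in case (c), also the quotient $\Lambda$ of $\tilde M$ by the graphs reducible in the channel $12|34$.

The following lemma is a form of the classical skeleton and parquet expansions. For uniqueness of decompositions along minimum cuts, see also [10, Prop. 3.8].

**Lemma 1.**

*i) $\tilde{\mathcal L}$ has a filtration by submodules, finite in each degree, whose quotients are direct sums of modules of coinvariants $(N^{\otimes p(c)})_{\mathrm{Aut}\,c}$, shifted in degree by $|c|\geq1$. Here $c$ is a numbered graph and $N$ is $\tilde M$, $C$ or $\Lambda$.*

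*ii) Each graph has a content, a multiset of primitive graphs. The content of a primitive $\gamma$ is $\{\gamma\}$, and content is additive under insertion.*

*iii) In case (c) a graph is reducible in at most one channel. Insertion into it does not change the channels in which it is reducible.*

Proof: Attach the legs to an extra vertex $\infty$. For a set $A$ of the other vertices, let $d(A)$ count the edges leaving $A$. Let $e(A,B)$ count the edges between disjoint sets. Then
$$
\begin{aligned}
d(A)+d(B)&=d(A\cap B)+d(A\cup B)+2e(A\setminus B,\,B\setminus A)\\
&=d(A\setminus B)+d(B\setminus A)+2e\big(A\cap B,\,\overline{A\cup B}\big).
\end{aligned}\tag{1}
$$

*Case (a).* A nonempty proper set is joined to the rest of a 1PI graph by at least two edges. If $d(A)=2$, it therefore carries no leg, and it is a chain of self-energies. If two such sets meet or are adjacent, then by (1) their union is again one, and its outgoing edges are among theirs.

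So the maximal chains on edges of type $r$ are disjoint and non-adjacent. Replacing each by an edge leaves a primitive graph $c$. Conversely, filling the places of a primitive $c$ with chains creates no larger chain, because a chain containing a vertex of $c$ would restrict to a chain in $c$. This gives i) with $N=C$. The same argument, applied to all edge types, gives the coloured skeleton of a vertex graph.

*Skeletons.* In cases (b) and (c), let $k$ be the number of legs. Skeletons are characterized by $d(A)\ge k$ for all nonempty $A$; for $k=4$ we use that $d$ is even. Insertion preserves this property. Indeed, if $B$ meets the inserted graph $A$, then
$$d(B)\ge d(A\cap B)+d(A\cup B)-k\ge k .$$

Call $A$ *tight* if $d(A)=k$. A tight set is a single vertex or spans a 1PI graph. Two sets *cross* if they meet and neither contains the other. If tight sets $A,B$ cross, then (1) shows that $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$ are tight, and that $A\cap B$ carries no leg. Moreover
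$$d(A)=d(A\cap B)+d(A\setminus B)-2e(A\cap B,A\setminus B)$$
shows that $k$ is even.

*Case (b).* Tight sets cannot cross. So the maximal proper tight sets of type $r$ are disjoint, and contracting them leaves a primitive graph $c$. Conversely, fill the places of a primitive $c$. A proper tight set of type $r$ lying in no filling would descend to a proper subgraph of $c$ of type $r$, which is impossible. This gives i) with $N=\tilde M$.

*Case (c), reducible graphs.* Both sides of a reducing cut are tight and carry two legs. The sides containing leg 1 cannot cross, since their intersection carries a leg. They are therefore nested, and all belong to one channel. Two of these cuts share no edge, since the set between them would have $d\le2$.

Hence the graph is uniquely a chain of $m\ge2$ links joined by pairs of edges. Each link is a bare vertex or a graph irreducible in that channel. Any choice of such links produces exactly these cuts, because a further cut would be nested with them and would reduce a link.

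Insertion never lowers $m$. Modulo longer chains it acts on each link as on $\Lambda$. Filtering by $m$ gives i) with $N=\Lambda$, where $c$ runs over the coloured chains with bare links.

*Case (c), irreducible graphs.* If two distinct maximal proper tight sets $A,B$ met, they would cross and cover the graph. Then $B$ and its complement would both be tight, and the graph would be reducible. So these sets are disjoint, and contracting them leaves a primitive $c$ with more than two vertices.

Conversely, fill the vertices of such a $c$, counting bare vertices as fillings. Suppose that a proper tight set lies in no filling. Add to it, one at a time, the fillings it meets. It stays tight, and as $c$ is primitive it ends as the whole graph. At the step where it becomes the whole graph it crosses the added filling. The complement of that filling is then tight, which contradicts primitivity.

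So every proper tight set lies in a filling, and in particular the graph is irreducible. This gives i) with $N=\tilde M$, and also iii).

*Content.* Define it recursively as $c$ together with the contents of the fillings. For a reducible graph, replace $c$ by the $m-1$ coloured one-loop bubbles of the chain. Additivity follows by induction from the uniqueness of these decompositions. The only special case is a reducible graph inserted into a bare link in the same channel, and this just adds its links to the chain. ∎

## 2 Factorization

Fix a set $\mathcal P$ of primitive $r$-graphs, **each having at least one place**, and keep only the graphs whose content lies in $\mathcal P$. Lemma 1 remains true for them, now with $p(c)\ge1$. In $\phi^3_6$ and $\phi^4_4$ we may take all primitive graphs. We return to gauge theories in Section 2.4.

### 2.1 Graphs as words

For $n=1,2,\dots$ choose a complement $\mathcal K_n$ to
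$$D_n=\sum_{j<n}\mathcal L_{n-j}*\mathcal K_j$$
in the $n$-loop part $\mathcal L_n$. We call the elements of $\mathcal K=\bigoplus\mathcal K_n$ *letters*. Iterated insertions of letters span $\mathcal L$ by construction. The main point is that they satisfy no relation.

**Theorem 2.** *For every choice of complements, the map from the tensor algebra*
$$T(\mathcal K)\to M,\qquad 1\mapsto x,\quad k_1\otimes\cdots\otimes k_n\mapsto k_1*\cdots*k_n,$$
*is bijective.*

We use that tensor products of free modules are free, as Chapoton does for free pre-Lie algebras [11]. There the pre-Lie algebra is known beforehand to be a free module. Here the acting algebra and the freeness are built together, one degree at a time.

Proof: Call a non-negatively graded module $N$ *$d$-free* if the action $N\otimes\mathcal K\to N$ is injective in degrees $\le d$. This property passes to submodules, direct sums and extensions. It passes to coinvariants under a finite group, since these are isomorphic to the invariants.

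If $N$ is $d$-free, then so is $N\otimes N'$ for every non-negatively graded module $N'$. To see this, filter by the degree in $N'$. The quotients are direct sums of shifted copies of $N$.

We show by induction that $\tilde{\mathcal L}$ is $d$-free for all $d$. For $d=1$ there is nothing to prove. Assume it for $d$. Then each of the following modules is $d$-free.

1. **The module $M$.** Its submodule $\mathcal L$ embeds in $\tilde{\mathcal L}$ and is $d$-free. The action maps $x\otimes\mathcal K$ isomorphically to $\mathcal K$, and maps $\mathcal L\otimes\mathcal K$ into $D=\bigoplus D_n$. Finally $\mathcal K\cap D=0$.

2. **The module $\tilde M$.** It is an extension of $M$ by a submodule of $\tilde{\mathcal L}$.

3. **The module $C$.** Filtered by the length of the chain, it has quotients $\tilde M$ and $\tilde{\mathcal L}^{\otimes j}$, $j\ge2$.

4. **The module $\Lambda$.** Define $\psi:\Lambda\to M$ by $\psi(x)=x$ and by forgetting the numbering of a graph, with an extra factor $3/2$ if the graph is reducible. By Lemma 1 iii), $\psi$ commutes with insertion into graphs. Exactly two thirds of the numberings of a reducible graph survive in $\Lambda$, so $\psi(x*\Gamma)=\Gamma$ for every $\Gamma$. Thus $\psi$ is a module map. Its kernel lies in the positive-degree part of $\Lambda$, which by Lemma 1 iii) is isomorphic to a submodule of $\tilde{\mathcal L}$.

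Every module $(N^{\otimes p(c)})_{\mathrm{Aut}\,c}$ in Lemma 1 is therefore $d$-free, because $p(c)\ge1$. After the shift by $|c|\ge1$ it is $(d+1)$-free. Hence $\tilde{\mathcal L}$ is $(d+1)$-free, which completes the induction.

By step 1, the map $M\otimes\mathcal K\to\mathcal L$ is injective in all degrees. It is surjective by the choice of $\mathcal K$. The theorem follows by induction on the degree. ∎

There is a canonical choice of letters, which we use from now on. It is graded by the content $\alpha$. If $\alpha=\{\gamma\}$, put $\mathcal K_\alpha=\mathbb Q\gamma$.

If $\alpha=\{\gamma_1,\dots,\gamma_n\}$ with $n\ge2$, let $Z_\alpha\subset\mathcal L_\alpha$ consist of the combinations of graphs whose coefficients sum to zero. The element $\gamma_1*\cdots*\gamma_n\in D_\alpha$ has positive coefficient sum, so $D_\alpha+Z_\alpha=\mathcal L_\alpha$. We take
$$\mathcal K_\alpha=\text{the orthogonal complement of }D_\alpha\cap Z_\alpha\text{ in }Z_\alpha .\tag{2}$$

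By Theorem 2, a product $\sqcup$ on $\mathcal A$ is defined by
$$\langle\Gamma\sqcup\Gamma',\,k_1*\cdots*k_n\rangle=\sum_{S\subseteq\{1,\dots,n\}}\langle\Gamma,k_S\rangle\,\langle\Gamma',k_{S^c}\rangle .\tag{3}$$
Here $k_S$ is the iterated insertion of the letters indexed by $S$, in their given order, and $k_\emptyset=x$.

**Theorem 3.**

*i) The product $\sqcup$ is compatible, and $\mathcal H/I\cong(\mathcal A,\sqcup)$ is the shuffle Hopf algebra on $\mathcal K^*$.*

*ii) $(\mathcal A,\sqcup)$ is a polynomial ring, hence a unique factorization domain. The primitive graphs are prime elements.*

*iii) Every compatible product is given by (3) for some choice of complements, and so also makes $\mathcal A$ a polynomial ring.*

Proof: i) Make $T(\mathcal K)$ a Hopf algebra with $\mathcal K$ primitive. The inclusion $\mathcal K\subset\mathcal L$ extends to a Hopf morphism $T(\mathcal K)\to\mathcal U(\mathcal L)$. Its transpose is a Hopf morphism $\rho$ from $\mathcal H$ to the shuffle algebra.

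Theorem 2 says that $\rho$ is bijective on $\mathcal A$, and (3) is the shuffle product pulled back by this bijection. So $I\subseteq\ker\rho$. Since $\mathcal A$ spans $\mathcal H/I$, equality holds. For $n=1$ the right side of (3) vanishes, so no primitive graph occurs in a product.

ii) In characteristic zero, the shuffle algebra on an ordered alphabet is the polynomial algebra on its Lyndon words [12]. Single letters are Lyndon words, and the letter dual to $\gamma$ is $\gamma/\mathrm{Sym}(\gamma)$.

iii) For a compatible product, the Milnor–Moore theorem gives $I^\perp=\mathcal U(\mathfrak h)$ with $\mathfrak h\subseteq\mathcal L$ a graded Lie subalgebra. Let $\mathcal K$ be a graded complement of $[\mathfrak h,\mathfrak h]$ in $\mathfrak h$. The augmentation ideal satisfies
$$\mathcal U(\mathfrak h)_+=\mathcal K\oplus\mathcal U(\mathfrak h)_+\mathcal K .$$
The bijection $u\mapsto x\cdot u$ turns this into $\mathcal L=\mathcal K\oplus\mathcal L*\mathcal K$. So $\mathcal K$ is a choice of complements, and the product is dual to the coproduct of $\mathcal U(\mathfrak h)$, which is (3). ∎

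In particular the product is integral on arbitrary linear combinations of graphs.

As an example, let $b$ be the one-loop vertex graph of $\phi^4_4$, $b_2$ the chain of two bubbles, and $e$ the other two-loop vertex skeleton. The values of $\mathrm{Sym}$ are $2/3$, $4/3$ and $1/3$. We have $b*b=\frac23b_2+\frac43e$, and the new letter is $b_2-e$. Equation (3) gives
$$b\sqcup b=\tfrac13\,b_2+\tfrac43\,e .$$

### 2.2 The Euler product

Put $\epsilon=1$ for a vertex and $\epsilon=-1$ for a propagator. The Green function is
$$X=1+\epsilon\sum_\Gamma g^{|\Gamma|}\frac{\Gamma}{\mathrm{Sym}(\Gamma)} .$$
For $\gamma\in\mathcal P$ put
$$z_\gamma=\epsilon\,g^{|\gamma|}\frac{\gamma}{\mathrm{Sym}(\gamma)},\qquad s_\gamma=\epsilon\,p(\gamma)-1 .$$
For an element $y$ of homogeneous content, let $s(y)$ be the sum of the $s_\gamma$ over its content, with $s(x)=0$. Inserting $\Gamma'$ changes the number of places by $p(\Gamma')-\epsilon$. Hence
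$$1+s(\Gamma)=\epsilon\,p(\Gamma)\neq0 .\tag{4}$$

We identify $\mathcal A$ with the span of words by means of $\rho$. For a word $w=k_1\cdots k_n$ in letters of homogeneous content, put
$$c(w)=\prod_{j=1}^{n-1}\big(1+s(k_1)+\cdots+s(k_j)\big),\qquad m(w)=\prod_{\gamma\in\mathcal P}m_\gamma(w)!\,,$$
where $m_\gamma(w)$ counts the occurrences of the letter $\gamma$.

By (4), the rescaling $\Theta(w)=c(w)\,w/m(w)$ is invertible. It fixes $1$ and all letters. We define
$$y\vee y'=\Theta\big(\Theta^{-1}y\sqcup\Theta^{-1}y'\big).$$
Finally, let $B_\gamma$ prefix a word with $z_\gamma$. It is a Hochschild one-cocycle of the Hopf algebra $(\mathcal A,\sqcup)$.

**Theorem 4.**

*i) $(\mathcal A,\vee)$ is a polynomial ring in which the primitive graphs are prime, and*
$$X=\prod^{\vee}_{\gamma\in\mathcal P}\frac1{1-z_\gamma}.\tag{5}$$

*ii) With powers and exponentials taken for $\sqcup$,*
$$X=1+\sum_{\gamma\in\mathcal P}B_\gamma\big(X^{1+s_\gamma}\big)=\prod^{\sqcup}_{\gamma\in\mathcal P}\exp B_\gamma\big(X^{s_\gamma}\big).\tag{6}$$

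Proof: The map $\Theta$ is a ring isomorphism from $(\mathcal A,\sqcup)$ to $(\mathcal A,\vee)$, so the first claim follows from Theorem 3.

Every graph satisfies $\langle X,\Gamma\rangle=\epsilon g^{|\Gamma|}$. With (4) this gives, for $y\in M$ of homogeneous content and $k\in\mathcal L$,
$$\langle X,y*k\rangle=(1+s(y))\,\langle X,y\rangle\,\langle X,k\rangle .$$
By (2), $\langle X,k\rangle=0$ for every letter whose content has at least two factors. Therefore
$$X=\sum_w c(w)\,w,\tag{7}$$
where $w$ runs over the words in the $z_\gamma$ alone. On the other hand,
$$\prod^\sqcup_\gamma(1-z_\gamma)^{-1}=\sum_w m(w)\,w$$
over the same words. Applying $\Theta$ gives (5).

For ii), put $E_\gamma=t^{1+s_\gamma}\partial_t$ and consider the Chen–Fliess series
$$X_a=\sum_{n\ge0}\ \sum_{\gamma_1,\dots,\gamma_n}\big(E_{\gamma_n}\cdots E_{\gamma_1}t^a\big)\big|_{t=1}\;z_{\gamma_1}\cdots z_{\gamma_n}.$$
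The Leibniz rule gives $X_a\sqcup X_{a'}=X_{a+a'}$, and (7) gives $X_1=X$. The coefficients are polynomial in $a$, so $X_a=X^a$. Separating the first letter yields
$$X^a=1+a\sum_\gamma B_\gamma(X^{a+s_\gamma}).$$
Setting $a=1$ gives the first equality in (6). Differentiating at $a=0$ gives the second. ∎

Equation (5) is the Euler product of [2], with symmetry factors included. It shows that $z_\gamma\vee z_{\gamma'}$ is the part of $X$ made of the graphs obtained by inserting either primitive into the other. This agrees with the description in [2] as a symmetrized insertion.

### 2.3 Feynman rules

The true Feynman rules of a vertex graph also involve its self-energy subgraphs. The product $\sqcup$ is compatible with these too.

**Theorem 5.** *Let $r$ be the vertex of $\phi^3_6$, $\phi^4_4$ or QED, and let $\mathcal P$ contain all primitive graphs.*

*i) The elements $\Gamma\Gamma'-\Gamma\sqcup\Gamma'$, for vertex graphs $\Gamma,\Gamma'$, generate a Hopf ideal $J$ of $\mathcal H_{\rm full}$.*

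*ii) Let $\phi_L=\exp^\star(L\sigma)$ be a one-parameter group of characters of $\mathcal H_{\rm full}$. Then*
$$\phi_L(\Gamma\sqcup\Gamma')-\phi_L(\Gamma)\,\phi_L(\Gamma')$$
*has degree less than $n=|\Gamma|+|\Gamma'|$ in $L$. If neither graph has a self-energy subgraph, the same holds with $n$ the total number of their primitive factors.*

The hypothesis of ii) is the renormalization group law for renormalized Feynman rules in a kinematic scheme, with $L$ the logarithm of the scale [13].

Proof: i) We first show that the letters are stable under changes of colour. For colours $a,a'$, let $R_{aa'}\Gamma$ be the sum, over the oriented skeleton edges of colour $a$, of $\Gamma$ with that edge recoloured $a'$. This operator has four properties.

- It is a derivation of $*$.
- It preserves the number of factors, and hence the span of the primitive graphs.
- It preserves $Z=\bigoplus Z_\alpha$. Indeed, $Z$ is the kernel of the map sending a graph to its content, read as a monomial. Each skeleton edge belongs to exactly one factor, so this map intertwines $R_{aa'}$ with a derivation of the monomials.
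- Its adjoint is a multiple of $R_{a'a}$. Up to the symmetry factors of the colours, both $\langle R_{aa'}\Gamma,\Gamma'\rangle$ and $\langle\Gamma,R_{a'a}\Gamma'\rangle$ count the isomorphisms of skeletons which take one marked oriented edge from colour $a$ to colour $a'$ and preserve all other colours.

By induction on the number of factors, all $R_{aa'}$ preserve $D$, hence $D\cap Z$, hence the orthogonal complement (2).

Let $\mathfrak f\subseteq\mathcal L$ be the Lie subalgebra generated by $\mathcal K$, and $\Sigma$ the span of the self-energy graphs. In $\mathcal G$, insertion into a vertex graph is insertion at its places plus insertion into its colours. The latter is a combination of the $R_{aa'}$, and so preserves $\mathfrak f$. Insertion into a self-energy gives self-energies. Hence $\mathfrak h=\mathfrak f\oplus\Sigma$ is a Lie subalgebra of $\mathcal G$.

It acts on $M\cong T(\mathcal K)$ through right multiplications by Lie elements and through derivations which map letters to letters. Both are coderivations of $T(\mathcal K)$. So $u\mapsto x\cdot u$ is a coalgebra map $\mathcal U(\mathfrak h)\to T(\mathcal K)$, which means that $J\subseteq\mathcal U(\mathfrak h)^\perp$.

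Now $\mathcal H_{\rm full}/J\cong\mathcal A\otimes S(\Sigma)$, with $S(\Sigma)$ the symmetric algebra. By the Poincaré–Birkhoff–Witt theorem, $\mathcal U(\mathfrak h)\cong T(\mathcal K)\otimes S(\Sigma)$ as graded vector spaces. The dimensions agree in each degree, so $J=\mathcal U(\mathfrak h)^\perp$. This is a Hopf ideal.

ii) On elements with $n$ loops, $\phi_L$ has degree at most $n$ in $L$. The coefficient of $L^n$ is $\sigma_1^{\star n}/n!$, where $\sigma_1$ is the one-loop part of $\sigma$. All one-loop graphs lie in $\mathfrak h$, so $\sigma_1^{\star n}$ vanishes on $J$.

The vertex graphs without self-energy subgraphs are closed under $\sqcup$, and generate a Hopf subalgebra graded by the number of factors. For them the same argument applies, with $\sigma_1$ the part of $\sigma$ supported on primitive graphs. ∎

By i), the characters which respect $\sqcup$ form a group. Their Birkhoff decomposition [1] can be carried out in $\mathcal H_{\rm full}/J$, so their counterterms and renormalized values respect $\sqcup$ as well. For every such character, the evaluation of the product in (6) is the product of the evaluations.

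The Euler product (5) behaves differently. For any amplitude, let $\sigma$ be an infinitesimal character of $\mathcal H$ supported on primitive graphs, with $\sigma(z_\gamma)=\sigma_\gamma$. Then $\phi_L=\exp^\star(L\sigma)$ respects every compatible product. It sends the word $z_{\gamma_1}\cdots z_{\gamma_n}$ to $L^n\sigma_{\gamma_1}\cdots\sigma_{\gamma_n}/n!$. From (7),
$$\phi_L(X)-\prod_\gamma\frac1{1-\phi_L(z_\gamma)}=\frac{L^2}2\Big[\sum_\gamma(s_\gamma-1)\sigma_\gamma^2+\sum_{\gamma<\gamma'}(s_\gamma+s_{\gamma'})\sigma_\gamma\sigma_{\gamma'}\Big]+O(L^3),$$
for any ordering of $\mathcal P$.

The bracket vanishes for all $\sigma$ only when $\mathcal P$ is a single graph with $s_\gamma=1$. The $\phi^4_4$ bubble is such a case, and its Euler factor $1/(1-L\sigma_b)$ is the Landau pole. In every other case, the evaluation of (5) differs in general from the product of the evaluations, and no compatible product can satisfy (5). This answers the question in [2], and explains why two products are needed.

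We make no claim about subleading logarithms. For propagators we have proved compatibility with $\mathcal H$, but not with $\mathcal H_{\rm full}$.

### 2.4 Gauge theories

It remains to see that our two restrictions, to graphs with places and to one amplitude at a time, are necessary.

**Proposition 6.**

*i) In cases (a) and (b), the span of $1$ and all $r$-graphs has a compatible product if and only if every primitive $r$-graph has a place. This holds for the electron, quark and ghost propagators and their vertices. It fails for the photon propagator and for the two- and three-gluon amplitudes.*

*ii) In $\phi^3_6$, $\phi^4_4$ and QED, there is no product on the span of $1$ and all self-energy and vertex graphs which is compatible with $\mathcal H_{\rm full}$.*

Proof: Suppose that a compatible product exists. Let $k\ne0$ be a combination of primitive graphs, and let $0\ne y\in M$. Write $y=x\cdot u$ with $u\in I^\perp$. Enveloping algebras have no zero divisors, so $uk$ is a nonzero element of $I^\perp$. Hence
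$$y*k=x\cdot uk\neq0 .\tag{8}$$
The same argument applies to $\mathcal G$.

i) Sufficiency is Theorem 3. A primitive $\gamma$ without places has $\gamma*\gamma=0$, contradicting (8). An open fermion or ghost line always supplies a place. A closed fermion loop with two or three external gauge bosons supplies none.

ii) In QED, the one-loop vacuum polarization has $\gamma_{\rm vp}*\gamma_{\rm vp}=0$.

For $\phi^q$ with $q=3,4$, we use a connected simple $q$-regular graph $G$ which is edge-transitive but not vertex-transitive. Such graphs are the Gray graph for $q=3$ [14] and the Folkman graph for $q=4$ [15].

We first check, by the standard atom argument of Mader and Watkins, that every cut of $G$ with at most $q$ edges isolates a vertex. Otherwise choose a set $A$ with $2\le|A|\le|V(G)|/2$ and $d(A)\le q$, with $d(A)$ minimal and then $|A|$ minimal. Every nonempty proper set then has $d\ge d(A)$.

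The set $A$ contains an edge, as otherwise $d(A)\ge 2q$. By edge-transitivity, some image $A'$ of $A$ contains an edge leaving $A$. The sets $A$ and $A'$ cross and do not cover $G$, so (1) gives
$$d(A\cap A')=d(A\setminus A')=d(A).$$
By minimality both sets are single vertices. Then $d(A)=2q-2>q$, a contradiction.

Take vertices $v,v'$ of $G$ in different orbits. Deleting $v$, and keeping its edges as legs, gives a vertex graph $\gamma$. Deleting $v'$ gives $\gamma'$. Both are primitive in $\mathcal G$ by the previous step. They are not isomorphic, since an isomorphism would extend to an automorphism of $G$ taking $v$ to $v'$.

Let $y$ be the self-energy with two vertices joined by $q-1$ edges. Every term of $y*\gamma$ and of $y*\gamma'$ is $G$ with one edge cut open. These graphs are all isomorphic, by edge-transitivity. Hence $y*(\gamma-\gamma')=0$, contradicting (8). ∎

The exceptional graphs of [2] must therefore be removed. Indeed, it is stated there for QED that the product of two graphs vanishes exactly when both are $\gamma_{\rm vp}$. No graded associative product with non-negative structure constants has this property, because $\gamma_{\rm vp}\vee(\gamma_{\rm vp}\vee\Gamma)$ would be nonzero for $\Gamma\ne\gamma_{\rm vp}$.

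Their removal also suffices. For the photon, $\gamma_{\rm vp}$ is the only primitive graph without a place. Omitting it from $\mathcal P$ leaves the graphs without one-loop vacuum polarization subgraphs, which form the quotient suggested at the end of [2]. By Theorems 3 and 4, these graphs have unique factorization and an Euler product. The same holds for the two- and three-gluon amplitudes once their primitive graphs without places are omitted.
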